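\documentclass[10pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Betti numbers of compact complex threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

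\begin{document}

\begin{abstract}
We determine the Betti numbers of compact complex threefolds with $b_2>0$: the only restriction is that $b_3$ be even. In particular, the first Betti number can be arbitrarily large while $b_2=1$ and $b_3=0$. Our examples have free fundamental group, and for $b_1>0$ each admissible triple occurs for infinitely many homotopy types. They are obtained by gluing rational threefolds along neighborhoods of three concurrent rational curves, modelled on the coordinate axes of $(\PP^1)^3$. The main step is a surgery which has the same effect on the fundamental group and on the Betti numbers as a connected sum with $S^1\times S^5$.
\end{abstract}
\maketitle

\section{Introduction}

By Poincar\'e duality, the Betti numbers of a closed connected oriented $6$-manifold are given by a triple $(b_1,b_2,b_3)$ in which $b_3$ is even. Every such triple belongs to a connected sum of copies of $S^1\times S^5$, $S^2\times S^4$ and $S^3\times S^3$. These manifolds are spin, hence almost complex \cite{wall}. Yau asked whether every closed almost complex manifold of real dimension at least $6$ carries a complex structure \cite[Problem~52]{yau}. A first test for this question is to decide whether integrability imposes any condition on the triple $(b_1,b_2,b_3)$.

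For K\"ahler manifolds, the analogous problem was studied by Kotschick and Schreieder \cite{ks}, \cite{sch}, and in dimension $3$ the hard Lefschetz theorem gives $b_1\leq b_3$. For general compact complex manifolds, Stelzig \cite{ste} investigated the universal linear \emph{equalities} between cohomological invariants. Simply connected threefolds are plentiful \cite{ov}, and Taubes \cite{tau} showed that every finitely presented group is the fundamental group of a compact complex threefold.

The difficulty is to make $b_1$ large while keeping the other two numbers small. Blow-ups can only increase $b_2$ and $b_3$, and the standard sources of large fundamental groups produce cohomology in the middle degrees. Twistor spaces, such as those of \cite{tau}, satisfy $b_3=2b_1$. The Schottky threefolds of Nori \cite{nori} have Betti numbers $(k,1,2k)$. The quotients of $\mathrm{SL}(2,\CC)$ by torsion-free cocompact lattices have Betti numbers $(k,k,2)$. We know of no earlier family of threefolds in which $b_1$ is unbounded and $b_2+b_3$ is bounded.

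Our main result solves the problem whenever $b_2\neq0$ (see Theorem~\ref{main}).

\begin{theorem}\label{introMain}
Let $b_1\geq0$, $b_2\geq1$ and $b_3\geq0$ be integers. There exists a compact connected complex threefold with Betti numbers $(b_1,b_2,b_3)$ if and only if $b_3$ is even. It can be chosen with free fundamental group. If moreover $b_1\geq1$, then there are infinitely many homotopy types of such threefolds.
\end{theorem}

This has the following immediate consequence, in which no assumption on $b_2$ is made.

\begin{corollary}
On the class of compact connected complex threefolds, none of $b_1,b_2,b_3$ is bounded above by a function of the other two. If an inequality $a_0+a_1b_1+a_2b_2+a_3b_3\geq0$ holds on this class, then $a_1,a_2,a_3\geq0$.
\end{corollary}

We do not settle which triples with $b_2=0$ occur, and our construction cannot produce any of them (see Remark~\ref{limit}).

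To describe the method, let $A\subset(\PP^1)^3$ be the union of the three coordinate lines through the origin. A \emph{tripod} in a complex threefold is an open holomorphic embedding of a neighborhood of $A$. The inversion of $(\PP^1)^3$ exchanges the two sides of a hypersurface surrounding $A$, so that two tripods can be cut out and glued to each other. A handle attached in the most direct way increases $b_1$ by $1$ and $b_3$ by $6$. We cancel the classes of degree $3$ by inserting three birational transformations of $(\PP^1)^3$ in the handle. Each of them contributes one exceptional divisor, and this is exactly the number needed. We obtain the following (see Theorem~\ref{handle}).

\begin{theorem}
Let $X$ be a compact connected complex threefold containing a tripod. Then there exists another such threefold with the same fundamental group and the same Betti numbers as $X\#(S^1\times S^5)$.
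\end{theorem}

The idea of gluing two boundary components through a modification is due to Kato \cite{kato77}, who used it for spheres. He also introduced the sum of two threefolds along neighborhoods of lines in $\PP^3$ \cite{kato85}, and Oeljeklaus and Renaud \cite{or} built compact threefolds containing such neighborhoods out of polynomial automorphisms of $\CC^3$. When only automorphisms of a flag manifold are used, the gluing gives Schottky quotients \cite{nori}, \cite{lar}, \cite{mo}. The set $A$ is a balanced thickening in the sense of Kapovich, Leeb and Porti \cite{klp}, and the homology of the associated quotients was studied by Dumas and Sanders \cite{ds}. What we add is the choice of birational transformations and the cancellation which they produce. The case $b_1=0$ of Theorem~\ref{introMain} is known, and is included for completeness.

In Section~\ref{prel} we collect some facts on neighborhoods of $A$. Section~\ref{gluing} describes the gluing and computes its effect on the Betti numbers. The building blocks are constructed in Section~\ref{blocks} and assembled in Section~\ref{assembly}.

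\section{Preliminaries on the product of three lines}\label{prel}

Throughout, $\KK$ is a field of characteristic different from $2$, and cohomology has coefficients in $\KK$. Betti numbers are always taken over $\QQ$. By a \emph{curve} we mean a compact analytic set of dimension at most $1$.

If $Z$ is a curve in a compact complex threefold $M$, then removing $Z$ changes neither the connected components nor their fundamental groups, since $Z$ has real codimension at least $4$. Moreover, the duality $H^i(M,M\setminus Z)\cong H_{6-i}(Z)$ gives
\begin{equation}\label{remove}
H^i(M)\xrightarrow{\ \sim\ }H^i(M\setminus Z)\ \text{ for } i\leq2,\qquad \chi(M\setminus Z)=\chi(M)-\chi(Z).
\end{equation}

Let $W:=(\PP^1)^3$ and $G:=\mathrm{PGL}(2,\CC)^3$. The hyperplane classes $h_1,h_2,h_3$ of the three factors identify $H^2(W)$ with $\KK^3$, on which $G$ acts trivially. For $z=(z_1,z_2,z_3)\in W$, let
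\[
\rho(z)\in[0,\infty]\quad\text{be the median of}\quad |z_1|,\ |z_2|,\ |z_3|.
\]
The function $\rho$ is continuous and invariant under the cyclic permutation $\sigma$ of the coordinates. If we put $\iota(z):=(z_1^{-1},z_2^{-1},z_3^{-1})$, then $\iota\in G$ and
\begin{equation}\label{homog}
\rho(\lambda z)=\lambda\rho(z)\ \text{ for }\lambda>0,\qquad \rho(\iota(z))=\rho(z)^{-1}.
\end{equation}
Define
\[
A:=\{\rho=0\},\qquad U_r:=\{\rho<r\},\qquad W^\circ:=\{0<\rho<\infty\}=W\setminus(A\cup\iota(A)).
\]
The set $A$ consists of the points with at least two vanishing coordinates. It is a wedge of three copies of $\PP^1$, so $\chi(A)=4$. Since $W$ is compact, the sets $U_r$, $r>0$, form a basis of neighborhoods of $A$.

\begin{lemma}\label{model}
\begin{enumerate}
\item For any $0<r<\infty$, the restriction $H^2(W)\to H^2(U_r)$ is an isomorphism.
\item For any $0\leq r<r'\leq\infty$, the inclusion $\{r<\rho<r'\}\subset W^\circ$ is a homotopy equivalence.
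\item $W^\circ$ is simply connected, $H^2(W^\circ)=H^2(W)$ and $\chi(W^\circ)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $U_r$ is the union of the three open sets $V_i:=\{|z_l|<r\text{ for both }l\neq i\}$. Each $V_i$ is the product of $\PP^1$ with a bidisc, and any two of them meet in the same polydisc $\{\max_l|z_l|<r\}$. The Mayer--Vietoris sequence thus gives $H^2(U_r)=\bigoplus_iH^2(V_i)$. As $h_i$ restricts to a generator on $V_i$ and to zero on the other two sets, we obtain (1).

By \eqref{homog}, the map $(z,\lambda)\mapsto\lambda z$ is a homeomorphism $\{\rho=1\}\times\RR_{>0}\to W^\circ$, under which $\rho$ becomes the second projection. This gives (2). Finally, (3) follows from \eqref{remove} and the sentence preceding it, since $\chi(W)=8=2\chi(A)$.
\end{proof}

\begin{lemma}\label{general}
For any curve $Z\subset W$, the set of $\gamma\in G$ with $\gamma(A)\cap Z=\emptyset$ is open and dense.
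\end{lemma}
\begin{proof}
The group $G$ has dimension $9$ and acts transitively on $W$. Hence the algebraic set
\[
\{(\gamma,a,z)\in G\times A\times Z\mid\gamma(a)=z\}
\]
has dimension at most $6+1+1=8$. Its projection to $G$ is proper, and the image is the complement of the set in the statement.
\end{proof}

\section{Gluing along tripods}\label{gluing}

\subsection{Gluing data}

\begin{definition}
A \emph{tripod} in a complex threefold $Y$ is an open holomorphic embedding $j:U_r\to Y$, for some $0<r<\infty$. Its \emph{core} is the curve $j(A)$. Two tripods are \emph{disjoint} if their cores are.
\end{definition}

By Lemma~\ref{model}, a tripod induces a linear map
\[
j^*:H^2(Y)\longrightarrow H^2(U_r)=\KK^3.
\]
Neither the core nor the map $j^*$ changes if we decrease $r$, or if we replace $j$ by $z\mapsto j(\lambda z)$ with $\lambda>0$. Taking $\lambda$ small, we can therefore assume that finitely many given disjoint tripods are all defined on $U_3$ and have pairwise disjoint images. We will always make this normalization before gluing.

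\begin{lemma}\label{copies}
Let $j$ be a tripod in $Y$ and let $N\geq1$. In any neighborhood of the core of $j$ there exist pairwise disjoint tripods $j_1,\ldots,j_N$ with $j_l^*=j^*$ for all $l$.
\end{lemma}
\begin{proof}
We can suppose that $j(U_r)$ lies in the given neighborhood. Let $O\subset G$ be a connected open neighborhood of the identity whose elements map $\{\rho\leq r/2\}$ into $U_r$. By Lemma~\ref{general}, we can choose successively $\gamma_1,\ldots,\gamma_N\in O$ so that the curves $\gamma_l(A)$ are pairwise disjoint. The tripods $j_l:=j\circ\gamma_l|_{U_{r/2}}$ are then pairwise disjoint and homotopic to $j|_{U_{r/2}}$.
\end{proof}

Let $Y$ be a compact complex threefold, not necessarily connected, and let $j_1^\pm,\ldots,j_e^\pm$ be $2e$ pairwise disjoint tripods in $Y$. We associate to these data a graph $\Gamma$. Its vertices are the components $Y_1,\ldots,Y_v$ of $Y$, and its $l$-th edge joins the components which contain $j_l^+$ and $j_l^-$. We assume that $\Gamma$ is connected. Define
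\begin{equation}\label{defX}
X:=\Big(Y\setminus\bigcup_{l,\pm}j_l^\pm(\{\rho\leq\tfrac12\})\Big)\Big/\sim,\qquad j_l^+(z)\sim j_l^-(\iota(z))\ \text{ for }\ \tfrac12<\rho(z)<2.
\end{equation}
By \eqref{homog}, the identifications are biholomorphisms between disjoint open sets. Their graphs are closed, because when $\rho(z)$ tends to $\frac12$ or to $2$, one of the two identified points tends to the removed set. Thus $X$ is a Hausdorff complex manifold. It is connected, and it is compact because it is the image of $Y\setminus\bigcup_{l,\pm} j_l^\pm(U_1)$. Any tripod of $Y$ whose image is disjoint from those of the $j_l^\pm$ defines a tripod in $X$.

\subsection{Topological invariants}

The Betti numbers of $X$ are governed by the map
\[
\delta:H^2(Y)\longrightarrow(\KK^3)^e,\qquad \delta(\alpha)=\big((j_l^+)^*\alpha-(j_l^-)^*\alpha\big)_{1\leq l\leq e}.
\]

\begin{proposition}\label{betti}
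The threefold $X$ has the following properties:
\begin{enumerate}
\item $\pi_1(X)\cong\pi_1(Y_1)*\cdots*\pi_1(Y_v)*\pi_1(\Gamma)$;
\item $H^2(X)\cong\ker\delta$;
\item for $\KK=\QQ$, one has $b_3(X)=b_3(Y)+2\dim\coker\delta$.
\end{enumerate}
\end{proposition}
\begin{proof}
We cover $X$ by the open set $X':=Y\setminus\bigcup_{l,\pm}j_l^\pm(\{\rho\leq1\})$ and by the $e$ disjoint necks $N_l:=j_l^+(\{\frac12<\rho<2\})$. The intersection $X'\cap N_l$ is the disjoint union of the two collars $j_l^\pm(\{1<\rho<2\})$. By Lemma~\ref{model}, the necks and the collars are all homotopy equivalent to $W^\circ$, and in particular simply connected. The product decomposition of $W^\circ$ used in that lemma also shows that the inclusion of $X'$ in the complement of the $2e$ cores in $Y$ is a homotopy equivalence. Van Kampen's theorem now gives (1).

In the Mayer--Vietoris sequence of this cover, $H^i(N_l)$ maps isomorphically to the cohomology of each of its two collars. After cancelling these terms, the sequence becomes
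\[
\cdots\to H^{i-1}(W^\circ)^e\to H^i(X)\to H^i(X')\to H^i(W^\circ)^e\to\cdots,
\]
where the $l$-th component of the last map is $(j_l^+)^*-\iota^*(j_l^-)^*$. Take $i=2$. We have $H^1(W^\circ)=0$, $H^2(X')=H^2(Y)$ and $H^2(W^\circ)=H^2(W)$, and $\iota$ acts trivially on the latter. This proves (2).

The same sequence and \eqref{remove} give
\[
\chi(X)=\chi(X')-e\chi(W^\circ)=\chi(Y)-8e.
\]
On the other hand, by Poincar\'e duality,
\begin{align*}
\chi(X)&=2-2b_1(X)+2b_2(X)-b_3(X),\\
\chi(Y)&=2v-2b_1(Y)+2b_2(Y)-b_3(Y).
\end{align*}
From (1) and (2) we have $b_1(X)=b_1(Y)+e-v+1$ and $b_2(X)=b_2(Y)-\rk\delta$. Substituting, we find $b_3(X)=b_3(Y)+2(3e-\rk\delta)$, which is (3).
\end{proof}

\begin{example}
Take $Y=W$, with $2k$ disjoint tripods given by elements of $G$. Then $X$ is a Schottky quotient and $\delta=0$, so the Betti numbers of $X$ are $(k,3,6k)$.
\end{example}

To keep both $b_2(X)$ and $b_3(X)$ small, we need $\delta$ to be close to an isomorphism. We therefore look for threefolds with two tripods which together detect all of $H^2$, but which induce different maps on it.

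\section{The building blocks}\label{blocks}

Fix integers $g\geq0$ and $m\geq1$ with $2m\geq g+1$, and put
\[
\eta:=h_1+mh_2=(1,m,0)\in\KK^3.
\]
The aim of this section is to prove the following.

\begin{proposition}\label{block}
There exists a simply connected smooth projective threefold $Y_{g,m}$ with $b_2=4$ and $b_3=2g$, containing two disjoint tripods $j,j'$ such that $(j^*,j'^*)$ is an isomorphism
\[
H^2(Y_{g,m})\xrightarrow{\ \sim\ }\{(u,u')\in\KK^3\times\KK^3\mid u'-u\in\KK\eta\}
\]
for every field $\KK$ of characteristic different from $2$.
\end{proposition}

\subsection{A hyperelliptic curve}

We write $W=S\times\PP^1$, where $S=\PP^1\times\PP^1$ has homogeneous coordinates $([x_0:x_1],t)$ and the last factor has coordinates $[z_0:z_1]$.

Since $0\leq2m-1-g<2m$, we can choose binary forms $a,b$ in $t$, each of degree at most $m$, with $\deg a+\deg b=2m-1-g$. Let $p_1,p_2$ be forms of degree $m-\deg a$ and let $q_1,q_2$ be forms of degree $m-\deg b$. We take all six forms non-zero and such that the product $abp_1p_2q_1q_2$ has only simple roots. Consider the matrix
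\[
\varphi:=\begin{pmatrix}x_0ap_1& x_1bq_1\\ x_1bq_2& x_0ap_2\end{pmatrix},
\]
whose entries are sections of $\Oo_S(1,m)$. It vanishes exactly on the finite set
\[
\Sigma:=\{x_1=a=0\}\cup\{x_0=b=0\}.
\]
Its determinant defines the curve of bidegree $(2,2m)$
\[
\Delta:=\{x_0^2a^2p_1p_2=x_1^2b^2q_1q_2\}\subset S.
\]
On $\Delta\setminus\Sigma$, the matrix $\varphi$ has rank one. We let $C\subset W$ be the closure of
\[
\{(s,\ker\varphi(s))\mid s\in\Delta\setminus\Sigma\}.
\]

\begin{lemma}\label{curve}
The curve $\Delta$ is reduced and smooth outside $\Sigma$. The curve $C$ is smooth and connected, of genus $g$.
\end{lemma}
\begin{proof}
Since $a^2p_1p_2$ and $b^2q_1q_2$ have no common root, the projection of $\Delta$ to the $t$-line is finite of degree $2$. Over the locus $bq_1q_2\neq0$, the curve $\Delta$ lies in the chart $x=x_1/x_0$, where its equation is
\begin{equation}\label{local}
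x^2=a^2\,\frac{p_1p_2}{b^2q_1q_2}.
\end{equation}
Over the locus $ap_1p_2\neq0$ there is a symmetric equation in the chart $x_0/x_1$. It follows that $\Delta\setminus\Sigma$ is smooth, and that its projection to the $t$-line is ramified exactly over the roots of $p_1p_2q_1q_2$. The number of these roots is $4m-2(\deg a+\deg b)=2g+2$. In particular, the normalization of $\Delta$ is connected, and it has genus $g$ by Hurwitz's formula.

Outside $\Sigma$, the curve $C$ is the graph of a holomorphic map from $\Delta$ to $\PP^1$. Near a root of $a$, equation \eqref{local} defines two smooth branches $x=\pm a\,v$, where $v$ is a non-vanishing holomorphic function of $t$. From the first row of $\varphi$ we see that the kernel along these branches is
\[
\frac{z_0}{z_1}=\mp\frac{v\,b\,q_1}{p_1}.
\]
The right hand side extends holomorphically across the root, with a non-zero value. Hence the two branches lift to two disjoint smooth germs of $C$. The same argument applies at the roots of $b$. Thus $C$ is smooth and is the normalization of $\Delta$.
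\end{proof}

\subsection{The two tripods}

\begin{proof}[Proof of Proposition~\ref{block}]
Let $\pi:Y_{g,m}\to W$ be the blow-up of $C$, with exceptional divisor $E$. By Lemma~\ref{curve} and the blow-up formula, $Y_{g,m}$ is simply connected, $b_3(Y_{g,m})=2g$ and
\[
H^2(Y_{g,m})=\pi^*H^2(W)\oplus\KK[E].
\]
The inverse of $\pi$ is an open embedding $\psi:W\setminus C\to Y_{g,m}$. Using \eqref{remove} to identify $H^2(W\setminus C)$ with $\KK^3$, we have
\begin{equation}\label{first}
\psi^*(\pi^*u+c[E])=u.
\end{equation}

A second open embedding comes from the elementary transformation
\[
f:W\dashrightarrow W,\qquad f(s,[z])=(s,[\varphi(s)z]).
\]
Its inverse is given by $(s,[w])\mapsto(s,[\adj\varphi(s)\,w])$. The two components of $\adj\varphi(s)\,w$ are sections of $\Oo_W(1,m,1)$, and their common zero set is the curve
\[
Z':=\{(s,\im\varphi(s))\mid s\in\Delta\setminus\Sigma\}\cup(\Sigma\times\PP^1).
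\]
So $f^{-1}$ is holomorphic on $W\setminus Z'$, where it pulls back $h_1,h_2,h_3$ to $h_1,h_2,h_3+\eta$.

We claim that $f^{-1}$ lifts to an open embedding $\psi':W\setminus Z'\to Y_{g,m}$, and that $\psi'^*E$ is the reduced divisor $\Delta\times\PP^1$. All the maps involved commute with the projections to $S$, so this can be checked locally over $S\setminus\Sigma$. Over $S\setminus\Delta$ it is clear. Near a point of $\Delta\setminus\Sigma$, holomorphic changes of frames in the source and the target reduce $\varphi$ to $\mathrm{diag}(1,d)$, where $d$ is a local coordinate defining $\Delta$. In these frames,
\[
C=\{d=z_0=0\},\qquad Z'=\{d=w_1=0\},
\]
and the ideal of $C$ is generated by the two components $z_0$ and $dz_1$ of $\varphi z$. Therefore $Y_{g,m}$ is, locally over $S$, the graph
\[
\{(s,[z],[w])\mid w_1z_0=d\,w_0z_1\}
\]
of $f$. The projection of this graph to $(s,[w])$ is an isomorphism over the complement of $Z'$, with inverse given by $[z]=[d\,w_0:w_1]$. This inverse is $\psi'$. At a point outside $Z'$ with $d=0$ we have $w_1\neq0$, and the ideal of $C$ pulls back to $(d)$. This proves the claim.

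As $\Delta\times\PP^1$ has class $2\eta$, we obtain for $u=(u_1,u_2,u_3)$:
\begin{equation}\label{second}
\psi'^*(\pi^*u+c[E])=u+(u_3+2c)\,\eta.
\end{equation}

By Lemma~\ref{general}, we can choose $\gamma'\in G$ with $\gamma'(A)\cap Z'=\emptyset$. Then $j':=\psi'\circ\gamma'$ is a tripod, defined on $U_r$ for $r$ small. By the same lemma, we can choose $\gamma\in G$ so that $\gamma(A)$ misses the curve $C\cup\pi(j'(A))$. Then $j:=\psi\circ\gamma$ is a tripod disjoint from $j'$. Since $G$ acts trivially on $H^2(W)$, the maps $j^*$ and $j'^*$ are given by \eqref{first} and \eqref{second}. The conclusion follows because $\eta\neq0$ and $2$ is invertible in $\KK$.
\end{proof}

\begin{remark}
When $\Sigma\neq\emptyset$, the map $f\circ\pi$ is not holomorphic along the strict transforms of the fibers over $\Sigma$. Resolving it would add divisors which neither tripod detects, and these would survive in $\ker\delta$. We avoid this because a general tripod misses any given curve.
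\end{remark}

\section{Threefolds with prescribed Betti numbers}\label{assembly}

\subsection{Attaching a handle}

\begin{theorem}\label{handle}
Let $X$ be a compact connected complex threefold containing a tripod. Then there exists a compact connected complex threefold $X^+$ containing a tripod, such that
\[
\pi_1(X^+)\cong\pi_1(X)*\ZZ,\qquad b_3(X^+)=b_3(X),
\]
and $H^2(X^+,\KK)\cong H^2(X,\KK)$ for every field $\KK$ of characteristic different from $2$.
\end{theorem}
\begin{proof}
By Lemma~\ref{copies}, $X$ contains three disjoint tripods inducing the same map on $H^2(X)$. We denote two of them by $k$ and $k'$. The third one is not used in the gluing and will be the tripod of $X^+$.

Take three copies $Y_1,Y_2,Y_3$ of the block $Y_{0,1}$, for which $\eta=(1,1,0)$. On $Y_l$ we use the tripods $j_l:=j\circ\sigma^l$ and $j'_l:=j'\circ\sigma^l$. By Proposition~\ref{block}, they identify $H^2(Y_l)$ with the space of pairs $(u,u')$ such that $u'-u\in\KK\eta_l$, where $\eta_l:=(\sigma^l)^*\eta$. Up to order, these three vectors are
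\[
(1,1,0),\qquad(0,1,1),\qquad(1,0,1).
\]
Their determinant is $\pm2$, so they form a basis of $\KK^3$.

Let $X^+$ be obtained from $Y:=X\sqcup Y_1\sqcup Y_2\sqcup Y_3$ by gluing the four pairs
\[
(k,j_1),\qquad(j'_1,j_2),\qquad(j'_2,j_3),\qquad(j'_3,k').
\]
The graph $\Gamma$ is a cycle and the $Y_l$ are simply connected, so $\pi_1(X^+)\cong\pi_1(X)*\ZZ$ by Proposition~\ref{betti}.

An element of $\ker\delta$ consists of a class $\alpha\in H^2(X)$ and of classes on the $Y_l$ corresponding to pairs $(u^{l-1},u^l)$, where
\[
u^0=k^*\alpha,\qquad u^3=k'^*\alpha,\qquad u^l-u^{l-1}=c_l\eta_l,\quad c_l\in\KK.
\]
Since $k^*=k'^*$, we have $\sum_lc_l\eta_l=u^3-u^0=0$. Hence all the $c_l$ vanish and $u^l=k^*\alpha$ for all $l$. Conversely, these values define an element of $\ker\delta$ for every $\alpha$. Thus $H^2(X^+)\cong\ker\delta\cong H^2(X)$.

It follows that $\rk\delta=\sum_{l=1}^3\dim H^2(Y_l)=12$, which is the dimension of the target of $\delta$. So $\delta$ is surjective, and Proposition~\ref{betti} gives $b_3(X^+)=b_3(Y)=b_3(X)$.
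\end{proof}

\subsection{The first handle}

A block has $b_2=4$, and Theorem~\ref{handle} preserves $b_2$. To reach $b_2=1$, we glue a block to itself after a permutation of the coordinates.

\begin{proposition}\label{cyclic}
Let $g\geq0$ and $2m\geq g+1$. There exists a compact connected complex threefold $X_{g,m}$ containing a tripod, with
\[
\pi_1(X_{g,m})\cong\ZZ,\qquad b_2(X_{g,m})=1,\qquad b_3(X_{g,m})=2g.
\]
If $p$ is an odd prime dividing $m+1$, then $\dim H^2(X_{g,m},\FF_p)=2$.
\end{proposition}
\begin{proof}
By Lemma~\ref{copies}, we can suppose that $Y_{g,m}$ contains a third tripod, disjoint from $j$ and $j'$. Let $X_{g,m}$ be obtained from $Y_{g,m}$ by gluing the pair $(j,j'\circ\sigma)$. The third tripod survives. The graph $\Gamma$ is a loop, so $\pi_1(X_{g,m})\cong\ZZ$.

By Propositions~\ref{betti} and~\ref{block}, $H^2(X_{g,m})$ is the space of solutions $(u,c)\in\KK^3\times\KK$ of
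\begin{equation}\label{loop}
u-\sigma^*u=c\,\sigma^*\eta.
\end{equation}
The kernel of $1-\sigma^*$ is the line spanned by $(1,1,1)$, and its image is the plane of vectors whose coordinates add up to zero. The coordinates of $\sigma^*\eta$ add up to $m+1$. Therefore the space of solutions of \eqref{loop} has dimension $1$ if $m+1\neq0$ in $\KK$, and dimension $2$ otherwise.

This proves the last assertion and shows that $b_2(X_{g,m})=1$. In particular, $\delta:\QQ^4\to\QQ^3$ is surjective, so $b_3(X_{g,m})=b_3(Y_{g,m})=2g$.
\end{proof}

\subsection{The main theorem}

For the simply connected case, we recall a standard construction of Moishezon threefolds (compare \cite{kol}). It uses the Fujiki--Nakano criterion \cite{nak}, \cite{fn}: if a smooth compact divisor in a complex threefold is a $\PP^1$-bundle over a smooth curve $B$, and its normal bundle has degree $-1$ on the fibers, then it is the exceptional divisor of the blow-up of a complex manifold along a copy of $B$.

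\begin{lemma}\label{simply}
For every $g\geq0$ there exists a simply connected compact complex threefold $V_g$ with $b_2=1$ and $b_3=2g$.
\end{lemma}
\begin{proof}
Let $Q\subset\PP^4$ be a smooth quadric and let $D\cong\PP^1\times\PP^1$ be a smooth hyperplane section, whose normal bundle is $\Oo(1,1)$. Let $\widetilde Q$ be the blow-up of $Q$ along a smooth curve of bidegree $(2,g+1)$ in $D$. This curve has genus $g$, so $\widetilde Q$ is simply connected, with $b_2=2$ and $b_3=2g$. The strict transform of $D$ is isomorphic to $D$ and has normal bundle $\Oo(-1,-g)$. By the above criterion, $\widetilde Q$ is also the blow-up of a compact complex threefold $V_g$ along a smooth rational curve. The blow-up formula shows that $V_g$ has the required invariants.
\end{proof}

Since $b_3$ is even for every closed oriented $6$-manifold, Theorem~\ref{introMain} follows from the next statement.

\begin{theorem}\label{main}
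Let $k\geq0$, $r\geq1$ and $g\geq0$. There exists a compact connected complex threefold $X$ whose fundamental group is free of rank $k$, with $b_2(X)=r$ and $b_3(X)=2g$. If $k\geq1$, then there are infinitely many homotopy types of such threefolds.
\end{theorem}
\begin{proof}
Blowing up a point preserves $\pi_1$ and $b_3$, and increases the dimension of $H^2$ by one over any field. For $k=0$, it thus suffices to blow up $r-1$ points of $V_g$.

Suppose that $k\geq1$. Let $p\geq g+2$ be an odd prime and put $m:=p-1$, so that $2m\geq g+1$. Start from the threefold $X_{g,m}$ of Proposition~\ref{cyclic}, apply Theorem~\ref{handle} $k-1$ times, and then blow up $r-1$ points. The resulting threefold $X$ has the required fundamental group and Betti numbers, and satisfies
\[
\dim H^2(X,\FF_p)=r+1>b_2(X).
\]
For a fixed homotopy type of compact manifolds, this inequality can hold for only finitely many primes. Letting $p$ vary, we therefore obtain infinitely many homotopy types.
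\end{proof}

By taking products, we also get examples in higher dimension whose cohomology is asymptotically concentrated in degrees $n\pm2$.

\begin{corollary}
For every $n\geq3$ there exists a sequence of compact connected complex $n$-folds $M_k$ such that $b_i(M_k)/b_{n-2}(M_k)\to0$ for all $i\neq n-2,n+2$.
\end{corollary}
\begin{proof}
Let $M_k$ be the product of a threefold with Betti numbers $(k,1,0)$ and of $n-3$ curves of genus $k$. Its Poincar\'e polynomial is
\[
(1+kT+T^2+T^4+kT^5+T^6)(1+2kT+T^2)^{n-3}=2^{n-3}k^{n-2}(T^{n-2}+T^{n+2})+O(k^{n-3}).\qedhere
\]
\end{proof}

\begin{remark}\label{limit}
The first Chern class has degree $2$ on each component of the core of a tripod, so a compact threefold containing a tripod has $b_2\geq1$. The case $b_2=0$ is therefore out of reach of our method. Known examples in that case include the Hopf threefolds $S^1\times S^5$, the Calabi--Eckmann threefolds $S^3\times S^3$ \cite{ce}, and the connected sums of at least two copies of $S^3\times S^3$ \cite{fri}, \cite{lt}. We do not know whether $b_1$ is bounded among compact complex threefolds with $b_2=0$.
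\end{remark}

\end{document}
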